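# Sharp propagation of chaos for collision-oriented particle systems for Landau-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Li approximate Landau-type equations by $N$ particles that are paired at random every $\tau$ units of time and diffuse in pairs. They bound the relative entropy of the joint law by $C(1+N\tau)$ and conjecture the bound $C(1+N\tau^2)$. We prove that, for every $k\le N$, the relative entropy and the squared Wasserstein error of the $k$-particle marginal are at most $C(k^2/N^2+k\tau^2)$. The case $k=N$ is the conjecture, and the entropy bound is optimal in $k$, $N$ and $\tau$. The result holds under the hypotheses used by Du and Li. It also holds for smooth kernels that may be degenerate and unbounded, with correlated noise within pairs. This includes the Landau equation for Maxwellian molecules, its conservative spherical Brownian motion scheme, and Kac's particle system.

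## 1. Introduction

### 1.1 The model

Let $N\ge2$ be even, $\tau\in(0,1]$ and $t_m=m\tau$. The velocities $V_1,\dots,V_N\in\mathbb R^d$ start i.i.d. with density $f_0$. At each time $t_m$ a uniform perfect matching $\theta$ is drawn, independently of the past; $\theta(i)$ denotes the partner of $i$. Until $t_{m+1}$ the pairs evolve independently with generator
$$L=b\cdot\nabla+\sum_\ell(\sigma_\ell\otimes\sigma_\ell):\nabla^2 .$$
Here $b$ and the finitely many $\sigma_\ell$ are Lipschitz vector fields on $\mathbb R^{2d}$. We assume that $L$ is invariant under the swap $(v,w)\mapsto(w,v)$, so that
$$L=K(v,w)\cdot\nabla_v+K(w,v)\cdot\nabla_w+a(v,w):\nabla_v^2+a(w,v):\nabla_w^2+2c(v,w):\nabla_v\otimes\nabla_w .$$
The system of Du and Li [DL] has $K=K(v-w)$, $a=\frac12A(v-w)$ and $c=0$.

The limit $f_t$ is the law of the associated McKean–Vlasov diffusion. It solves
$$\partial_tf=\bar L_t^*f,\qquad \bar L_t=\bar K_t\cdot\nabla+\bar a_t:\nabla^2,\qquad\text{where }\ \bar g_t(v):=\int g(v,w)f_t(w)\,dw .$$

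Let $L_{ij}$ be $L$ acting on $(v_i,v_j)$. By $\tau=0$ we mean the all-pairs system with generator $\mathcal L_N=\frac1{N-1}\sum_{i<j}L_{ij}$. Let $F_t$ be the joint law of the particles and $F^k_t$ its $k$-particle marginal, and put
$$H_k(t)=H(F^k_t\,|\,f_t^{\otimes k})=\int F_t^k\log\frac{F_t^k}{f_t^{\otimes k}}.$$
This entropy is not normalised by $k$.

### 1.2 Previous results

* **This model.** For bounded, uniformly elliptic kernels, Du and Li [DL, Theorem 3.1] proved $H_N\le C(1+N\tau)$, hence $H_k\le C(k/N+k\tau)$. They conjectured $H_N\le C(1+N\tau^2)$.
* **Random batches in the drift only.** Huang, Jin and Li [HJL] obtained $H_N\le C(1+N\tau^2)$. Li, Wang and Jin [LWJ] obtained $H_k\le C(k^2/N^2+k\tau^2)$, building on Lacker's hierarchy [La].
* **Interaction in the diffusion, without batches.** Grass, Guillin and Poquet [GGP] obtained $H_k\le Ck^2/N^2$ on the torus, when the oscillation of the interaction kernel is smaller than the ellipticity constant.
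* **Maxwellian molecules, conservative scheme.** For the scheme of [DLXY], Carrillo, Huang and Li [CHL] bounded the mean squared $W_2$ error of the empirical measure by $C(N^{-1/2}+\tau^2)$ in $d=3$. They also proved an entropy error $C\tau^2$ for the $N=\infty$ scheme.
* **Maxwellian molecules, Kac's system.** Feng, Liu and Wang [FLW] proved $H_N\le C\sqrt N$ on bounded time intervals, hence $H_k\le Ck/\sqrt N$, and a slightly weaker bound uniformly in time. See [CFGJW] for the non-conservative system.

### 1.3 Results

Write $\langle v\rangle=(1+|v|^2)^{1/2}$. We work under either of two hypotheses.

**Hypothesis (A).** We have $c=0$. The kernels $K,a$ are $C^3_b$ functions of $z=v-w$, with $a\ge\kappa I$ for some $\kappa>0$ and $|\nabla a(z)|\le C\langle z\rangle^{-1}$. The density $f_0$ is smooth, has upper and lower Gaussian bounds, and satisfies
$$|\nabla\log f_0|\le C\langle v\rangle,\qquad\int|\nabla^2\log f_0|^2f_0<\infty .$$

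These are the hypotheses used in [DL]. The two displayed conditions are not listed in their main theorem, but its proof requires them: the first in their Theorem 4.1(ii), and the second at time zero in their Theorem 5.1.

**Hypothesis (B).** The fields $b,\sigma_\ell$ are smooth, and all their derivatives of order at least one are bounded. For some $R_0,\kappa>0$ and $p_0\ge0$,
$$\int_{|w|\le R_0}a(v,w)\,dw\ge\kappa\langle v\rangle^{-p_0}I .$$
The density $f_0$ is smooth and positive. The functions $|v|$ and $\partial^\alpha f_0/f_0$ belong to $L^r(f_0)$ for all $\alpha$ and all $r<\infty$.

**Theorem 1.** *Assume (A) or (B), and let $T>0$. There is a constant $C$ such that, for all even $N$, all $1\le k\le N$ and all $\tau\in[0,1]$,*
$$\sup_{t\le T}\Big(H(F^k_t\,|\,f_t^{\otimes k})+W_2^2(F^k_t,f_t^{\otimes k})\Big)\le C\Big(\frac{k^2}{N^2}+k\tau^2\Big).$$
*In particular $H_N\le C(1+N\tau^2)$. By Pinsker's inequality, $\|F_t^k-f_t^{\otimes k}\|_{TV}\le C(k/N+\sqrt k\,\tau)$.*

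**Theorem 2.** *For each $d\ge2$ there are data satisfying both (A) and (B), and a constant $c_*>0$, such that*
$$H_k(1)\ge c_*\Big(\frac{k^2}{N^2}+k\tau^2\Big)$$
*for all even $N$, all $1\le k\le N$ and all $\tau\in(0,1]$.*

Hypothesis (B) covers the Landau kernels
$$a(z)=(\epsilon_0^2+|z|^2)^{\gamma/2}\big(|z|^2I-z\otimes z\big),\qquad K=2\operatorname{div}a,\qquad\gamma\le0,\ \epsilon_0>0,\ d\ge2,$$
both with independent noises ($c=0$) and with opposite noises ($c=-a$). Indeed,
$$|z|^2I-z\otimes z=\sum_{p<q}(z_pe_q-z_qe_p)^{\otimes2}$$
provides the fields $\sigma_\ell$. The lower bound follows from $\int_{|w|\le1}|(v-w)\wedge e|^2dw\ge\int_{|w|\le1}|w\wedge e|^2dw$.

The case $\gamma=0$ is the exact Landau equation for Maxwellian molecules. There $c=-a$ gives the scheme of [DLXY, CHL] when $\tau>0$, and Kac's system, normalised by $1/(N-1)$, when $\tau=0$. For smooth data, the bound $k/\sqrt N$ of [FLW] thus becomes $k^2/N^2$.

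Our constants depend on $T$, and (B) asks for more derivatives of $f_0$ than [CHL, FLW] do. We do not treat hard potentials or unregularised soft potentials; for Kac's system with the Coulomb kernel, see [FW].

### 1.4 Method

We show that $F$ solves the Fokker–Planck equation of $N$ independent limit particles with an extra drift. The batches contribute $O(\tau)$ to this drift. Theorem 1 then reduces to bounding the conditional expectation of the drift given $k$ particles.

Under (A) we use an entropy hierarchy, as in [La, W, GGP, LWJ]. An orthogonality identity for the Fisher information removes the smallness condition of [GGP].

Under (B) we use no hierarchy. We prove an energy estimate for conditional expectations of empirical fluctuations. Its source is a covariance of two terms of size $N^{-1/2}$, which produces the sharp rate. Weak estimates are combined with entropy in a different way in [AL].

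## 2. Preliminaries

### 2.1 Conventions

Constants $C$ and $c_*>0$ do not depend on $N$, $k$, $\tau$, $t\le T$, particle labels or matchings. We assume $\tau>0$; the case $\tau=0$ is deduced in Section 4.

We write $\nabla_i$, $\operatorname{div}_i$ and $\bar L_i$ for operators in $v_i$. Divergences of matrices are taken row by row. For a kernel $g$, put $g_{ij}=g(v_i,v_j)$, $\bar g_i=\bar g_t(v_i)$ and $\tilde g(v,w)=g(v,w)-\bar g_t(v)$.

Functions on $\mathbb R^{Nd}$ are random variables under $F_t$, with expectation $\mathbb E$ and norms $\|\cdot\|_r$, unless another weight is specified. Let $\mathbb E_k$ be the conditional expectation given $v_1,\dots,v_k$. Then
$$\mathbb E_k\Big[\frac{\nabla_i(XF)}F\Big]=\begin{cases}\nabla_i(F^k\,\mathbb E_kX)/F^k,&i\le k,\\0,&i>k.\end{cases}\tag{2.1}$$

Let $\mathsf F_t$ be the density conditioned on all the matchings. For $t\in[t_m,t_{m+1}]$, let $F^\theta_t$ be the density conditioned only on the current matching. With $L_\theta=\sum_{\{i,j\}\in\theta}L_{ij}$, and with $\mathbf E$ the average over matchings,
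$$\partial_tF^\theta=L_\theta^*F^\theta,\qquad F^\theta_{t_m}=F_{t_m},\qquad F=\mathbf EF^\theta .$$

For $p\ge2$, linear growth of the coefficients gives
$$L\langle v\rangle^p\le C_p\big(\langle v\rangle^p+\langle w\rangle^p\big).\tag{2.2}$$
Hence all one-particle moments of $\mathsf F_t$, $F_t^\theta$, $F_t$ and $f_t$ are bounded.

We often apply Jensen's inequality to the convex function $(x,y)\mapsto|x|^r/y^{r-1}$. We also use the entropy inequality
$$\int\Psi\,d\nu\le H(\nu|\nu')+\log\int e^\Psi d\nu'.\tag{2.3}$$

### 2.2 Regularisation

For small $\eta>0$ we modify the data as follows.

* Multiply $f_0$ by $e^{-\eta|v|^2}$, normalise, and convolve with the Gaussian of variance $\eta$.
* Under (A), mollify $K$ and $a$.
* Under (B), evaluate $b,\sigma_\ell$ at $(\chi(\eta v)v,\chi(\eta w)w)$ and add $\eta\Delta$ to $L$. Here $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ near $0$.

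The hypotheses hold uniformly in $\eta$. For the integral conditions on $f_0$, use the Leibniz rule and Jensen's inequality. Given the Gaussian bounds, the pointwise condition in (A) is equivalent to $|\nabla f_0|\le Cf_0\sqrt{\log(M/f_0)}$ with $M$ large. This inequality survives convolution because its right side is concave in $f_0$.

As $\eta\to0$, the laws $F_t$ and $f_t$ converge weakly, by stability of Lipschitz SDEs. Since $H$ and $W_2$ are lower semicontinuous, it suffices to prove Theorem 1 for the regularised data, with constants independent of $\eta$. We use these data through Section 6.

The Feynman–Kac formula now represents solutions of our forward equations as
$$G_t(x)=\mathrm E\Big[G_0(Y^x_t)\exp\int_0^t\mathcal V_{t-s}(Y_s^x)\,ds\Big],$$
where the potential $\mathcal V$ and the coefficients of the diffusion $Y^x$ are in $C_b^\infty$. Differentiate the flow and apply Hölder's inequality. This shows that $f$, $\mathsf F$, and their mixtures and marginals have two-sided Gaussian bounds and satisfy $|\partial^\alpha G|\lesssim G^{1-\epsilon}$ for every $\alpha$ and every $\epsilon\in(0,1)$. These bounds may depend on $N,\tau,\eta$. They serve only to justify the differentiations and integrations by parts below.

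For $f$, the diffusion $Y$ has matrix $\bar a$ and drift $2\operatorname{div}\bar a-\bar K$, and $\mathcal V=\nabla^2:\bar a-\operatorname{div}\bar K$. This gives two facts that are uniform in $\eta$.

Under (A), these coefficients are bounded, so $f_t$ has two-sided Gaussian bounds.

Under (B), $\mathcal V$ is locally bounded, and $Y^v$ with $|v|\le R_0$ stays in a fixed ball with probability at least $1/2$. Hence $f_t\ge c_*$ on $\{|v|\le R_0\}$, and
$$\bar a_t(v)\ge c_*\langle v\rangle^{-p_0}I.\tag{2.4}$$
Under (A), (2.4) holds with $p_0=0$.

### 2.3 An energy inequality

**Lemma 3.** *Let $\mathcal L=\mathsf b\cdot\nabla+\sum_\ell(\mathsf s_\ell\otimes\mathsf s_\ell):\nabla^2$. Suppose that a positive probability density $W$ and a function $u$ satisfy*
$$\partial_tW=\mathcal L^*W+hW,\qquad\partial_t(uW)=\mathcal L^*(uW)+\sum_\ell\operatorname{div}(\mathsf s_\ell q_\ell W)+gW .$$
*Then for even $r$, with norms in $L^r(W)$ and $|q|^2=\sum_\ell q_\ell^2$,*
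$$\frac d{dt}\|u\|_r^2\le(r-1)\|q\|_r^2+2\|u\|_r\big(\|g\|_r+\|uh\|_r\big).$$
*For $r=2$ one may add $\int\Gamma(u)W$ to the left side, where $\Gamma(u)=\sum_\ell|\mathsf s_\ell\cdot\nabla u|^2$.*

*Proof.* We have $\partial_t(u^rW)=ru^{r-1}\partial_t(uW)-(r-1)u^r\partial_tW$ and
$$ru\,\mathcal L(u^{r-1})-(r-1)\mathcal L(u^r)=-r(r-1)u^{r-2}\Gamma(u).$$
Therefore
$$\frac d{dt}\int u^rW=-r(r-1)\int u^{r-2}\Big(\Gamma(u)+\sum_\ell q_\ell\,\mathsf s_\ell\cdot\nabla u\Big)W+\int\big(ru^{r-1}g-(r-1)u^rh\big)W .$$
The first bracket is at least $\frac12\Gamma(u)-\frac12|q|^2$. Now apply Hölder's inequality. ∎

In applications we use $\|q\|_r^2\le\sum_\ell\|q_\ell\|_r^2$.

## 3. The error caused by the batches

### 3.1 Derivatives of the density

Let $\alpha$ be a multi-index on $\mathbb R^{Nd}$, with $|\alpha|\le2$ under (A). We claim that
$$\partial^\alpha L_\theta^*G=L_\theta^*\partial^\alpha G+\sum_{e,\ell}\operatorname{div}(\sigma_{e,\ell}\,Q_{e,\ell}G)+Q_0G .\tag{3.1}$$
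Here $e$ runs over the at most $|\alpha|$ pairs of $\theta$ that $\alpha$ involves, and $\sigma_{e,\ell}$ is $\sigma_\ell$ in the variables of $e$. Each operator $Q$ is a sum of at most $C_{|\alpha|}$ derivatives of order at most $|\alpha|$, with coefficients bounded by $C_{|\alpha|}$.

Under (A), the Leibniz rule shows that the commutator is the divergence of a vector field whose components have this form. By ellipticity, that field can be expanded in the $\sigma_{e,\ell}$ with bounded coefficients.

Under (B), for $\beta\ne0$ write
$$\partial^\beta(\sigma\otimes\sigma)=\sigma\otimes\partial^\beta\sigma+\partial^\beta\sigma\otimes\sigma+E_\beta.\tag{3.2}$$
Then $E_\beta\in C_b^\infty$, and $E_\beta=0$ if $|\beta|=1$. Apply the Leibniz rule and the identity
$$\nabla^2:(\sigma\otimes Y)=\operatorname{div}(\sigma\operatorname{div}Y)+\operatorname{div}\big((Y\cdot\nabla)\sigma\big)\tag{3.3}$$
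with $Y=\partial^\beta\sigma\,\partial^{\alpha-\beta}G$. This proves (3.1).

**Lemma 4.** *Let $G$ be $\mathsf F_t$, $F^\theta_t$ or $F_t$. Under (B), for all $\alpha$ and $r$,*
$$\|\partial^\alpha G/G\|_{L^r(G)}\le C_{|\alpha|,r}.$$
*Under (A), this holds for $|\alpha|\le1$ and all $r$, and for $|\alpha|=r=2$. Moreover, under (A) there is a deterministic $\Lambda(t)\ge1$ with $\int_0^T\Lambda^2\le C$ such that, for all $\theta,i,j$,*
$$\Big\|\frac{\nabla_i^2F_t^\theta}{F_t^\theta}\Big\|_{L^3(F_t^\theta)}+\Big\|\frac{\nabla_j\nabla_i^2F_t^\theta}{F_t^\theta}\Big\|_{L^2(F_t^\theta)}\le\Lambda(t).$$

*Proof.* Put $u_\alpha=\partial^\alpha\mathsf F/\mathsf F$ and take norms with respect to $\mathsf F$. Let $U=\max_{|\alpha|\le n}\|u_\alpha\|_r$, the maximum being over multi-indices in all $Nd$ variables.

At time zero, $u_\alpha$ is a product of at most $n$ independent factors, so $U(0)\le C$. By (3.1) and Lemma 3, $\frac d{dt}\|u_\alpha\|_r^2\le CU^2$. Integrate, maximise over $\alpha$, and apply Gronwall's lemma to get $U\le C$. Jensen's inequality transfers this bound to $F^\theta$ and $F$.

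Now assume (A) and $|\alpha|=2$. The dissipation term in Lemma 3 gives $\int_0^T\|\nabla u_\alpha\|_2^2\,dt\le C$, where $\nabla$ is the full gradient. Write $\partial^\alpha=\partial\,\partial^{\alpha'}$ with $|\alpha'|=1$. Integration by parts gives
$$\|u_\alpha\|_3^3=\int|u_\alpha|u_\alpha\,\partial(u_{\alpha'}\mathsf F)\le2\|u_\alpha\|_3\|\nabla u_\alpha\|_2\|u_{\alpha'}\|_6 .$$
Thus $\|u_\alpha\|_3^2\le C\|\nabla u_\alpha\|_2$. For any coordinate derivative $\partial$,
$$\|\partial\partial^\alpha\mathsf F/\mathsf F\|_2=\|\partial u_\alpha+u_\alpha\,\partial\log\mathsf F\|_2\le\|\nabla u_\alpha\|_2+C\|u_\alpha\|_3 .$$
Hence the convex functional
$$\mathcal E(G)=\int\frac{|\nabla_1^2G|^3}{G^2}+\max_j\int\frac{|\nabla_j\nabla_1^2G|^2}G$$
satisfies $\int_0^T\mathcal E(\mathsf F_t)\,dt\le C$.

Since $F_{t_m}$ is symmetric, $\mathcal E(F_t^\theta)$ does not depend on $\theta$, and it is unchanged if the label $1$ is replaced by another label. By Jensen's inequality it is at most $\mathbf E\,\mathcal E(\mathsf F_t)$. Take $\Lambda(t)^2=C(1+\mathcal E(F^\theta_t))$. ∎

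### 3.2 The averaged equation

Define
$$\mathcal J_{ij}G=K_{ij}G-\operatorname{div}_i(a_{ij}G)-\operatorname{div}_j(c_{ij}G),$$
so that $L_\theta^*G=-\sum_i\operatorname{div}_i\mathcal J_{i\theta(i)}G$. Averaging over $\theta$ gives
$$\partial_tF=\mathcal L_N^*F-\sum_i\operatorname{div}_i(R_iF),\qquad R_iF:=\mathbf E\big[\mathcal J_{i\theta(i)}F^\theta\big]-\frac1{N-1}\sum_{j\ne i}\mathcal J_{ij}F .\tag{3.4}$$

**Lemma 5.** *Under (A), $\int_0^T\|R_i\|_2^2\,dt\le C\tau^2$. Under (B), $\|R_i\|_r\le C_r\tau$ for every $r$.*

*Proof.* We use the switching of matchings and the symmetric weight from [DL]. Let $J$ be uniform on the labels other than $i$, independent of $\theta$. Obtain $\theta'$ from $\theta$ by exchanging the labels $\theta(i)$ and $J$. Then $\theta'(i)=J$, and at most two pairs change.

The law of $\theta'$ is invariant under permutations fixing $i$. These act transitively on matchings, so $\theta'$ is uniform. Let $\mathbf E$ also average over $J$, and put
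$$D=F^{\theta'}-F^\theta,\qquad W=\tfrac12(F^\theta+F^{\theta'}),\qquad S=(L_{\theta'}^*-L_\theta^*)F^{\theta'} .$$
Then $R_iF=\mathbf E\,\mathcal J_{iJ}D$, $\ \mathbf EW=F$ and $D_{t_m}=0$. Moreover,
$$\partial_tD=L_\theta^*D+S,\qquad\partial_tW=L_\theta^*W+S/2 .$$

For $|\alpha|\le1$ let $u_\alpha=\partial^\alpha D/W$. Take norms with respect to $W$, and let $U=\max_{|\alpha|\le1}\|u_\alpha\|_r$. Since $F^\theta,F^{\theta'}\le2W$, Lemma 4 gives
$$\|\partial^\alpha S/W\|_r+\|u_\alpha S/W\|_r\le C\Lambda(t).$$
Under (B), this holds for every $r$ with $\Lambda=1$, by Hölder's inequality and the moment bounds. Under (A), it holds for $r=2$. Indeed, since $c=0$, the only second derivatives in $S$ have the form $\nabla_l^2F^{\theta'}$, and $\|u_\alpha S/W\|_2\le\|u_\alpha\|_6\|S/W\|_3$.

Now (3.1) and Lemma 3 give $\frac d{dt}\|u_\alpha\|_r^2\le CU^2+C\Lambda U$. Therefore $U(t)\le C\int_{t_m}^t\Lambda$. By Jensen's inequality,
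$$\int|R_i|^rF\le\mathbf E\int|\mathcal J_{iJ}D/W|^r\,W .$$

Under (B), the coefficients of $\mathcal J_{iJ}$ grow polynomially. Hölder's inequality, with the bound on $U$ for the exponent $2r$, shows that the right side is at most $C\tau^r$.

Under (A), the coefficients are bounded, so the right side is at most $C\tau\int_{t_m}^t\Lambda^2$. Integrate in $t$ and sum over $m$. ∎

## 4. Reduction to a drift estimate

Writing a change of diffusion coefficient as a drift, as in [BRS], we put (3.4) in the form
$$\partial_tF=\sum_i\big[\bar L_i^*F-\operatorname{div}_i(B_iF)\big],\tag{4.1}$$
where
$$B_i=R_i+\frac1{N-1}\sum_{j\ne i}\Big[\tilde K_{ij}-\frac{\operatorname{div}_i(\tilde a_{ij}F)}F-\frac{\operatorname{div}_j(c_{ij}F)}F\Big].\tag{4.2}$$
For $i\le k$ let $\beta_i^k=\mathbb E_kB_i$. Integrating out $v_{k+1},\dots,v_N$ gives
$$\partial_tF^k=\hat L^*F^k,\qquad\hat L=\sum_{i\le k}\big(\bar L_i+\beta^k_i\cdot\nabla_i\big).\tag{4.3}$$

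Sections 5 and 6 prove the following estimate.

**Proposition 6.** *Under (A) or (B),*
$$k\int_0^T\mathbb E\big[\langle v_1\rangle^{p_0}|\beta^k_1|^2\big]\,dt\le C\Big(\frac{k^2}{N^2}+k\tau^2\Big).$$

*Proof of Theorem 1, given Proposition 6.* Let $\nu_i^k=\nabla_i\log(F^k/f^{\otimes k})$. By (4.3),
$$H_k'=\sum_{i\le k}\mathbb E\big[\beta_i^k\cdot\nu_i^k-\bar a_i\nu_i^k\cdot\nu_i^k\big].\tag{4.4}$$
The right side is at most $\frac k4\mathbb E[\bar a_1^{-1}\beta_1^k\cdot\beta_1^k]$. Since $H_k(0)=0$, the entropy bound follows from (2.4).

For the $W_2$ bound, note that $\bar a_t^{1/2}$ is uniformly Lipschitz. Indeed, work in an eigenbasis of $\bar a$, with eigenvalues $\lambda_p$. Then
$$(\partial\bar a^{1/2})_{pq}=\frac{(\partial\bar a)_{pq}}{\sqrt{\lambda_p}+\sqrt{\lambda_q}}.$$
Since the $\sigma_\ell$ are Lipschitz, Cauchy–Schwarz gives $|(\partial\bar a)_{pq}|\le C(\sqrt{\lambda_p}+\sqrt{\lambda_q})$.

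The superposition principle [Tr] states that a weakly continuous probability solution of a Fokker–Planck equation, whose coefficients are integrable against it in space and time, is the marginal flow of a solution of the martingale problem. So $F^k_t$ is the law at time $t$ of a weak solution of
$$dX_i=\big(\bar K_t(X_i)+\beta_i^k(X)\big)dt+\sqrt2\,\bar a_t^{1/2}(X_i)\,d\mathsf W_i,\qquad i\le k.$$
Let $\bar X$ solve the same system without $\beta^k$, with the same noise and initial value. Its law is $f_t^{\otimes k}$. Itô's formula and Gronwall's lemma give
$$\mathrm E|X_t-\bar X_t|^2\le Ck\int_0^t\|\beta_1^k\|_2^2\,ds.$$

Finally, fix $N$ and $\eta$. For $\Psi\in C_c^\infty$, (3.4) gives
$$\int\Psi F_t-\int(e^{t\mathcal L_N}\Psi)F_0=\int_0^t\sum_i\mathbb E\big[R_i\cdot\nabla_ie^{(t-s)\mathcal L_N}\Psi\big]ds.$$
By Lemma 5, this tends to $0$ as $\tau\to0$. Lower semicontinuity yields the case $\tau=0$. ∎

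## 5. Proof of Proposition 6 under (A)

**Step 1: the score of the limit.** We need the bound $|\nabla\log f_t|\le C\langle v\rangle$. This is [DL, Theorem 4.1(ii)]. We give a short proof in the style of Hamilton's gradient estimate, which shows that $C$ does not depend on $\eta$.

Put $u=\log f$, $Q=\bar a\nabla u\cdot\nabla u$, and
$$\mathcal P=\partial_t-\bar a:\nabla^2-(2\operatorname{div}\bar a-\bar K+2\bar a\nabla u)\cdot\nabla .$$
Then $\mathcal Pu=\mathcal V-Q$. Each coordinate derivative satisfies
$$\big|\mathcal P(\partial u)-\partial\bar a:(\nabla^2u+\nabla u\otimes\nabla u)\big|\le C(1+|\nabla u|).$$
In $\mathcal PQ$ there are two terms cubic in $\nabla u$, one from $\mathcal P\bar a$ and one from $\mathcal P\nabla u$, and they cancel. Since $\partial_t\bar a$ is bounded,
$$\mathcal PQ\le-2\kappa^2|\nabla^2u|^2+C|\nabla u||\nabla^2u|+C(1+|\nabla u|^2)\le C_1(1+Q).$$

Enlarge $C_1$ if necessary and take $C_2$ large. Then $U=Q+C_1u-C_2(1+t)$ satisfies $\mathcal PU\le0$ and $U|_{t=0}\le0$. The function $fU$ is bounded and $(\partial_t-\bar L^*)(fU)=f\,\mathcal PU$, so $U\le0$ by the maximum principle. The Gaussian lower bound on $f$ now gives the claim.

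**Step 2: two entropy inequalities.** Let
$$h(v,w)=\tilde K(v,w)-\operatorname{div}_v\tilde a(v,w)-\tilde a(v,w)\nabla\log f_t(v).$$
As in [DL, Proposition 6.1], we have $\langle v\rangle|a(v-w)-a(v)|\le C\langle w\rangle$. To see this, use boundedness of $a$ if $|w|\ge|v|/2$, and the decay of $\nabla a$ otherwise. Hence $|h(v,w)|\le C\langle w\rangle$.

So $h(v,\cdot)$ is centred and sub-Gaussian under $f_t$, uniformly in $v$:
$$\log\int e^{\lambda\cdot h(v,w)}f_t(w)\,dw\le C|\lambda|^2 .$$
By (2.3), $|\int h(v,\cdot)\,d\nu|^2\le CH(\nu|f_t)$ for every probability measure $\nu$. Apply this to the conditional law of $v_{k+1}$ given $v_1,\dots,v_k$. The chain rule for entropy gives
$$\|\mathbb E_kh_{1,k+1}\|_2^2\le C(H_{k+1}-H_k).\tag{5.1}$$
The sub-Gaussian bound also gives $\int\exp\big(\frac{c_*}k|\sum_{j=2}^kh_{1j}|^2\big)f_t^{\otimes k}\le C$. By (2.3),
$$\Big\|\sum_{j=2}^kh_{1j}\Big\|_2^2\le Ck(1+H_k).\tag{5.2}$$

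**Step 3: the hierarchy.** Put $I_k=k\|\nu_1^k\|_2^2$ and $\mathcal B_k=k\|\beta_1^k\|_2^2$. By (2.1), $(\nu_1^k)_k$ is a martingale. Orthogonality of its increments gives
$$k\|\nu_1^{k+1}-\nu_1^k\|_2^2=\tfrac k{k+1}I_{k+1}-I_k\le I_{k+1}-I_k.\tag{5.3}$$
It is this difference, in place of $I_{k+1}$, that makes a smallness condition unnecessary.

Formula (4.2) now reads $B_1=R_1+\frac1{N-1}\sum_{j\ge2}(h_{1j}-\tilde a_{1j}\nu_1^N)$. Hence
$$\beta_1^k=(\bar a_1-\hat a)\nu_1^k+E,\qquad\hat a=\frac1{N-1}\sum_{j\ge2}\mathbb E_ka_{1j}\ge\kappa I,$$
where
$$E=\mathbb E_kR_1+\frac1{N-1}\sum_{j=2}^kh_{1j}+\frac{N-k}{N-1}\,\mathbb E_k\big[h_{1,k+1}-\tilde a_{1,k+1}(\nu_1^{k+1}-\nu_1^k)\big].$$
The last term is absent when $k=N$.

By (4.4), $H_k'\le-\frac\kappa2I_k+Ck\|E\|_2^2$. Also $\mathcal B_k\le CI_k+2k\|E\|_2^2$. Together with (5.1)–(5.3), these give
$$H_k'+c_*(I_k+\mathcal B_k)\le C\Big[(I_{k+1}-I_k)+k(H_{k+1}-H_k)+H_k+\frac{k^2}{N^2}+k\|R_1\|_2^2\Big].\tag{5.4}$$
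For $k>N$, define $H_k,I_k,\mathcal B_k$ by their values at $N$. Then (5.4) holds for every $k\ge1$.

**Step 4: summation.** Fix an integer $n\ge1$ and let $w_k=(k+n)^{-4}$. For $k\ge2$ we have $w_{k-1}-w_k\le Cw_k/(k+n)$. Summation by parts therefore gives
$$\sum_kw_k(I_{k+1}-I_k)\le\frac Cn\sum_kw_kI_k,\qquad\sum_kkw_k(H_{k+1}-H_k)\le C\sum_kw_kH_k .$$
Multiply (5.4) by $w_k$ and sum. If $n$ is at least a fixed $n_0$, the Fisher information terms are absorbed by the left side. With $Z=\sum_kw_kH_k$, we obtain
$$Z'+c_*\sum_kw_k\mathcal B_k\le CZ+C\Big(\frac1{nN^2}+\frac{\|R_1\|_2^2}{n^2}\Big),\qquad Z(0)=0.$$

The sequence $\mathcal B_k$ is nondecreasing, so $\sum_kw_k\mathcal B_k\ge c_*n^{-3}\mathcal B_n$. Gronwall's lemma and Lemma 5 give
$$\int_0^T\mathcal B_n\,dt\le C\Big(\frac{n^2}{N^2}+n\tau^2\Big)\qquad(n\ge n_0).$$
Smaller $n$ follow by monotonicity. ∎

## 6. Proof of Proposition 6 under (B)

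In this section $X=O(\lambda)$ means that $\|X\|_r\le C_r\lambda$ for every finite $r$. The bound is uniform in $t\le T$ and over the stated class of test functions. Such bounds multiply, and they are preserved by $\mathbb E_k$. We know that $v_i$, $\partial^\alpha F/F$ and $\bar a_i^{-1}$ are $O(1)$, and that $R_i=O(\tau)$. In the proofs, $r$ is an even integer.

Set
$$\varepsilon=N^{-1/2}+\tau,\qquad\mu(\psi)=\frac1N\sum_j\psi(v_j),\qquad\xi_t(\psi)=\mu(\psi)-\int\psi f_t .$$
For scalar or vector functions on $\mathbb R^d$ or $\mathbb R^{2d}$, let
$$|\psi|_{n,p}=\max_{|\alpha|\le n}\sup_x\langle x\rangle^{-p}|\partial^\alpha\psi(x)|.$$
Let $\mathcal T_{n,p}$ be the set of smooth $\psi$ with $|\psi|_{n,p}\le1$ and $|\psi|_{n',p}<\infty$ for all $n'$. The lemmas below hold for every $p$, with constants depending on $p$. It suffices to prove them for $p\ge d+3$.

### 6.1 Three tools

**Separation of variables.** Fourier inversion of $\langle w\rangle^{-p-d-1}g(v,w)$ in $w$ gives
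$$g(v,w)=\int g_z(v)e_z(w)\,dz,\qquad e_z(w)=\langle w\rangle^{p+d+1}e^{\mathrm iz\cdot w},\tag{6.1}$$
with
$$|g_z|_{n,p}\le C\langle z\rangle^{-j}|g|_{n+j,p},\qquad|e_z|_{n,p+d+1}\le C\langle z\rangle^n.$$
Complex functions are handled through their real and imaginary parts. For the kernels $K,a,c$ we always use (6.1) with $p=2$. The functions $K_z,a_z,c_z$ decay faster than any power of $z$ in every norm $|\cdot|_{n,2}$. Polynomial factors in $z$ are therefore harmless in integrals against them.

**Sampling.** If $Y_1,\dots,Y_n$ are exchangeable and $k\le n$, then
$$\Big\|\sum_{j\le k}Y_j-\frac kn\sum_{j\le n}Y_j\Big\|_r\le C_r\sqrt k\,\|Y_1\|_r.\tag{6.2}$$
Indeed, given the unordered values, the first $k$ variables are a sample without replacement. By [Ho, Theorem 4], the mean of a convex function of their sum is at most the corresponding mean for sampling with replacement. The Marcinkiewicz–Zygmund inequality then gives (6.2).

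**Backward equations.** Write $\sigma_\ell=(\sigma_\ell^1,\sigma_\ell^2)\in\mathbb R^d\times\mathbb R^d$. Let $M_0(v,w)$ and $M_\ell(v,w)$ be matrix functions in $C_b^\infty$, possibly zero. Consider, for $s\le t$,
$$(\partial_s+\bar L_s)\phi_s(v)+\int\Big[\sum_\ell M_\ell\,(\sigma_\ell^1\cdot\nabla)\phi_s(v)+M_0\,\phi_s(v)\Big]f_s(w)\,dw=0.\tag{6.3}$$
We claim that $\phi_t\in\mathcal T_{n,p}$ implies $\phi_s\in C\mathcal T_{n,p}$.

For the regularised data, (6.3) is a uniformly parabolic system with scalar principal part and $C_b^\infty$ coefficients. It therefore has a solution with all norms $|\cdot|_{n',p}$ finite. To obtain a uniform bound, put
$$\Theta=\sum_{|\alpha|\le n}|\partial^\alpha\phi_s|^2,\qquad\Theta_1=\sum_{|\alpha|\le n}\sum_\ell\int|(\sigma^1_\ell\cdot\nabla)\partial^\alpha\phi_s|^2f_s(w)\,dw .$$
The Leibniz rule and (3.2) give $|(\partial_s+\bar L_s)\partial^\alpha\phi_s|\le C(\sqrt\Theta+\sqrt{\Theta_1})$ for $|\alpha|\le n$. Thus
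$$(\partial_s+\bar L_s)\Theta\ge2\Theta_1-C\sqrt\Theta\big(\sqrt\Theta+\sqrt{\Theta_1}\big)\ge-C\Theta .$$
Itô's formula and the moment bounds for the $\bar L$-diffusion yield $\Theta_s(v)\le C\langle v\rangle^{2p}$, as claimed.

### 6.2 Two laws of large numbers

Put $G_z\psi=K_z\cdot\nabla\psi+a_z:\nabla^2\psi$. The first law follows from a duality argument; see [FLW] for a related one.

**Lemma 7.** *For $\psi\in\mathcal T_{2,p}$, we have $\xi_t(\psi)=O(\varepsilon)$.*

*Proof.* Let $\mathsf m_t=\mu(\langle\cdot\rangle^{p+2})$, evaluated along the particle system. By (2.2), $d\mathsf m_t\le C\mathsf m_t\,dt+d\mathcal N_t$, where the martingale $\mathcal N$ satisfies
$$d\langle\mathcal N\rangle_t\le CN^{-1}\mu(\langle\cdot\rangle^{2p+4})\,dt.$$
Also, $\mathsf m_0$ is an i.i.d. average. The Burkholder–Davis–Gundy inequality therefore gives a constant $C_0$ with
$$(\mathsf m_t-C_0)_+=O(N^{-1/2}).\tag{6.4}$$

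Let $y(t)=\sup_{\psi\in\mathcal T_{2,p}}\|\xi_t(\psi)\|_r$, which is finite by the moment bounds. Fix $t$ and $\psi$. Solve $(\partial_s+\bar L_s)\psi_s=0$ with $\psi_t=\psi$, and put $X_s=\xi_s(\psi_s)$. Since $X_s$ has no mixed second derivatives,
$$(\partial_s+\mathcal L_N)X_s=\int\mu(G_z\psi_s)\,\xi_s(e_z)\,dz+O(N^{-1}).$$

For every $j$ we have $|\mu(G_z\psi_s)|\le C_j\langle z\rangle^{-j}\mathsf m_s$. By (6.4) and the trivial bound $\xi_s(e_z)=O(1)$,
$$\|\mathsf m_s\,\xi_s(e_z)\|_r\le C\langle z\rangle^2y(s)+CN^{-1/2}.$$
Furthermore, $\sum_iR_i\cdot\nabla_iX_s=O(\tau)$, and the carré du champ of $\mathcal L_N$ applied to $X_s$ is $O(N^{-1})$. Testing (3.4) against $X_s^r$ gives
$$\frac d{ds}\|X_s\|_r^2\le\frac CN+C\|X_s\|_r\big(y(s)+\varepsilon\big).$$
We have $\|X_0\|_r\le CN^{-1/2}$ and $\|X_s\|_r\le Cy(s)$. Hence $y(t)^2\le C\varepsilon^2+C\int_0^ty^2$, and Gronwall's lemma concludes the proof. ∎

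By (6.1), it follows that for $g\in\mathcal T_{d+3,p}$ on $\mathbb R^{2d}$,
$$\frac1{N-1}\sum_{j\ne i}\tilde g_{ij}=\int g_z(v_i)\,\xi_t(e_z)\,dz+O(N^{-1})=O(\varepsilon).\tag{6.5}$$

The second law concerns the score of $F$. It is needed only when $c\ne0$.

**Lemma 8.** *For vector fields $\phi\in\mathcal T_{d+6,p}$,*
$$\zeta_t(\phi):=\frac1{NF_t}\sum_j\operatorname{div}_j\big(\phi(v_j)F_t\big)=O(\varepsilon).$$

*Proof.* **Step 1: a commutator.** For a vector field $\Phi$ on $\mathbb R^{2d}$, put
$$\rho_\ell=(\Phi\cdot\nabla)\sigma_\ell-(\sigma_\ell\cdot\nabla)\Phi,\qquad\mathcal M\Phi=L\Phi-(\Phi\cdot\nabla)b+2\sum_\ell(\rho_\ell\cdot\nabla)\sigma_\ell .$$
Direct differentiation gives
$$[\Phi\cdot\nabla,L]=2\sum_\ell(\sigma_\ell\otimes\rho_\ell):\nabla^2+\big((\Phi\cdot\nabla)b-L\Phi\big)\cdot\nabla.$$
Taking adjoints and using (3.3), we get
$$\operatorname{div}(\Phi L^*G)=L^*\operatorname{div}(\Phi G)+2\sum_\ell\operatorname{div}\big(\sigma_\ell\operatorname{div}(\rho_\ell G)\big)+\operatorname{div}\big((\mathcal M\Phi)G\big).\tag{6.6}$$

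Adjoin to the $\sigma_\ell$ their images under the swap, and divide all of them by $\sqrt2$. This leaves $L$ unchanged. The operator $\mathcal M$ then preserves fields of the form $\Phi=(\varphi(v,w),\varphi(w,v))$, and we regard it as acting on $\varphi$.

For $s\in[t_m,t_{m+1})$ define
$$Z_s(\varphi)=\Big\|\frac1{NF_s^\theta}\sum_i\operatorname{div}_i\big(\varphi(v_i,v_{\theta(i)})F_s^\theta\big)\Big\|_{L^r(F_s^\theta)} .$$
By symmetry this does not depend on $\theta$. By Lemma 4, $Z_s(\varphi)\le C|\varphi|_{1,p}$.

Sum (6.6) over the pairs of $\theta$ and apply Lemma 3. The vector $q$ has at most $CN$ components, each of norm at most $C|\varphi|_{2,p}/N$. Hence, for time-dependent $\varphi_s$,
$$\frac d{ds}Z_s(\varphi_s)^2\le\frac CN|\varphi_s|_{2,p}^2+2Z_s(\varphi_s)\,Z_s\big((\partial_s+\mathcal M)\varphi_s\big).\tag{6.7}$$

**Step 2: averaging out the partner.** We claim that, for $\varphi\in\mathcal T_{d+4,p}$ and $s\in[t_m,t_{m+1})$,
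$$Z_s(\varphi)\le\|\zeta_{t_m}(\bar\varphi_s)\|_r+C\varepsilon,\qquad\text{where }\ \bar\varphi_s=\int\varphi(\cdot,w)f_s(w)\,dw.\tag{6.8}$$

With $\varphi$ fixed, (6.7) gives $\frac d{ds}(Z_s(\varphi)^2+N^{-1})^{1/2}\le C$. So $Z_s(\varphi)\le Z_{t_m}(\varphi)+C\varepsilon$. The equation for $f$ gives $|\bar\varphi_s-\bar\varphi_{t_m}|_{1,p}\le C\tau$.

It remains to show that $Z_{t_m}(\tilde\varphi)\le C\varepsilon$, where $\tilde\varphi=\varphi-\bar\varphi_{t_m}$. At time $t_m$ we have $F^\theta=F$. Take $\theta=\{\{1,2\},\{3,4\},\dots\}$ and put
$$Y_{ij}=\operatorname{div}_v\tilde\varphi(v_i,v_j)+\tilde\varphi(v_i,v_j)\cdot\nabla_i\log F .$$
Then $Y_{ij}=O(1)$, and (6.5) gives $\frac1{N-1}\sum_{j\ne i}Y_{ij}=O(\varepsilon)$.

Let $\mathcal F_i$ be the $\sigma$-field of sets invariant under permutations of $v_{i+1},\dots,v_N$. These $\sigma$-fields increase with $i$, and $Y_{i,i+1}$ is $\mathcal F_{i+1}$-measurable. By symmetry and (6.2),
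$$\mathbb E[Y_{i,i+1}\,|\,\mathcal F_i]=\frac1{N-i}\sum_{j>i}Y_{ij}=O\big(\varepsilon+(N-i)^{-1/2}\big).$$
The sum of these conditional means over odd $i$ is $O(N\varepsilon)$. The sum of the corresponding martingale differences is $O(\sqrt N)$, by Burkholder's inequality. Thus $\sum_{i\text{ odd}}Y_{i,i+1}=O(N\varepsilon)$. By symmetry the same holds for $\sum_{i\text{ odd}}Y_{i+1,i}$. This proves (6.8).

**Step 3: conclusion.** When $\varphi(v,w)=\phi(v)$, the definition of $\mathcal M$ gives
$$\begin{aligned}\mathcal M\phi={}&(K\cdot\nabla+a:\nabla^2)\phi(v)+\sum_\ell M_\ell\,(\sigma^1_\ell\cdot\nabla)\phi(v)+M_0\,\phi(v)\\&+\sum_\ell M_\ell'\,(\sigma^2_\ell\cdot\nabla)\phi(w)+M_0'\,\phi(w).\end{aligned}$$
The matrices $M,M'$ are polynomials in $\nabla b$ and $\nabla\sigma_\ell$, so they lie in $C_b^\infty$.

Fix $t$ and $\phi\in\mathcal T_{d+6,p}$. Solve (6.3) with these $M_0,M_\ell$ and with $\phi_t=\phi$. For each $s\le t$, the function $\varphi=(\partial_s+\mathcal M)\phi_s$ belongs to $C\mathcal T_{d+4,p+2}$.

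By (6.3), only the second line of the last display contributes to $\bar\varphi_s$. In that line, derivatives in $v$ fall only on the coefficients. Hence $\bar\varphi_s\in C\mathcal T_{d+6,p}$.

Let $y(t)=\sup_{\phi\in\mathcal T_{d+6,p}}\|\zeta_t(\phi)\|_r$. By (6.7) and (6.8), for $s\in[t_m,t_{m+1})$,
$$\frac d{ds}Z_s(\phi_s)^2\le Z_s(\phi_s)^2+C\big(y(t_m)^2+\varepsilon^2\big).$$
By Jensen's inequality, $\|\zeta_s(\phi_s)\|_r\le Z_s(\phi_s)$, and $Z_s(\phi_s)$ does not jump upwards at the grid times. Finally, $\zeta_0(\phi_0)$ is an average of centred i.i.d. variables, so $Z_0(\phi_0)\le CN^{-1/2}$. Therefore
$$y(t)^2\le C\varepsilon^2+C\int_0^t\sup_{s'\le s}y(s')^2\,ds,$$
and Gronwall's lemma applies. ∎

### 6.3 The drift before conditioning

Put
$$\pi_z^k=\frac1{NF}\sum_{j\le k}\nabla_j\big(e_z(v_j)F\big).$$
Lemma 8, applied to each component, gives $\pi_z^N=O(\langle z\rangle^{d+6}\varepsilon)$.

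Insert (6.1) into (4.2). Adding the terms $j=i$ and replacing $N-1$ by $N$ costs $O(N^{-1})$. Hence
$$B_i=\int\Big\{K_z(v_i)\xi(e_z)-\frac{\operatorname{div}_i\big(a_z(v_i)\xi(e_z)F\big)}F-c_z(v_i)\pi_z^N\Big\}dz+O(N^{-1}+\tau).\tag{6.9}$$
By Lemmas 4, 7 and 8,
$$B_i=O(\varepsilon).\tag{6.10}$$

If $N\tau^2\ge1$, then $\beta_1^k=O(\tau)$ and Proposition 6 follows. From now on assume $N\tau^2\le1$, so that $\varepsilon\le2N^{-1/2}$. Fix $k$ and set
$$\delta=\frac{\sqrt k}N+\tau,\qquad\hat\xi_t(\psi)=\mathbb E_k\xi_t(\psi).$$
Note that $\varepsilon^2+k\varepsilon/N\le C\delta$. By (2.1) and (6.2),
$$\mathbb E_k\pi_z^N=\mathbb E_k\pi_z^k=O\big(\langle z\rangle^{d+6}\delta\big).\tag{6.11}$$

### 6.4 Conditional fluctuations

**Lemma 9.** *For $\psi\in\mathcal T_{4,p}$, we have $\hat\xi_t(\psi)=O(\delta)$. For $\psi\in\mathcal T_{6,p}$ and every $p'$,*
$$\int_0^T\mathbb E\big[\langle v_1\rangle^{p'}|\nabla_1\hat\xi_t(\psi)|^2\big]dt\le C\delta^2.$$

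*Proof.* **Step 1: the equation for a conditional expectation.** Let $\mathcal A=\partial_t+\sum_{i\le N}(\bar L_i+B_i\cdot\nabla_i)$. For a smooth function $X_t$ on $\mathbb R^{Nd}$, (4.1) gives
$$\partial_t(XF)=\sum_{i\le N}\Big[\bar L_i^*(XF)-\operatorname{div}_i\big((B_iX+2\bar a_i\nabla_iX)F\big)\Big]+(\mathcal AX)F .$$
Integrate out $v_{k+1},\dots,v_N$. With $u=\mathbb E_kX$ and $\hat L$ as in (4.3), we obtain
$$\partial_t(uF^k)=\hat L^*(uF^k)-\sum_{i\le k}\operatorname{div}_i(P_iF^k)+(\mathbb E_k\mathcal AX)F^k,$$
where
$$P_i=\mathbb E_k\big[(B_i-\beta^k_i)X+2\bar a_i\nabla_iX\big].$$
Apply Lemma 3 with $W=F^k$, using the columns of the matrices $\bar a_i^{1/2}$ as the fields $\mathsf s_\ell$. This gives
$$\frac d{dt}\|u\|_r^2\le C\sum_{i\le k}\|\bar a_i^{-1/2}P_i\|_r^2+2\|u\|_r\|\mathbb E_k\mathcal AX\|_r .\tag{6.12}$$
For $r=2$ we may add $\mathbb E[\bar a_1\nabla_1u\cdot\nabla_1u]$ to the left side.

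**Step 2: the source terms.** Take $X=\xi_t(\psi_t)$ with $\psi_t\in C\mathcal T_{4,p}$. By Lemma 7 and (6.10),
$$P_i=O(\varepsilon^2+N^{-1})=O(N^{-1}).$$
Thus the sum in (6.12) is at most $Ck/N^2\le C\delta^2$.

Next,
$$\mathcal AX=\xi\big((\partial_t+\bar L)\psi\big)+\frac1N\sum_iB_i\cdot\nabla\psi(v_i).$$
By (6.9), the last sum equals, up to $O(\delta)$,
$$\int\Big\{\mu(G_z\psi)\,\xi(e_z)-\frac1{NF}\sum_i\operatorname{div}_i\big((a_z\nabla\psi)(v_i)\,\xi(e_z)F\big)-\mu(c_z^{\mathsf T}\nabla\psi)\cdot\pi_z^N\Big\}dz .$$

In the first and third terms, replacing $\mu$ by $f_t$ costs $O(\varepsilon^2)$, by Lemmas 7 and 8. After this replacement, the third term has conditional expectation $O(\delta)$, by (6.11). In the second term, only the indices $i\le k$ survive conditioning, by (2.1). They contribute $O(k\varepsilon/N)$. Hence
$$\mathbb E_k\mathcal AX=\hat\xi\big((\partial_t+\bar L)\psi\big)+\int\Big(\int f_t\,G_z\psi\Big)\hat\xi(e_z)\,dz+O(\delta).\tag{6.13}$$

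**Step 3: the first assertion.** Let $y(t)=\sup_{\psi\in\mathcal T_{4,p}}\|\hat\xi_t(\psi)\|_r$. At time zero,
$$\hat\xi_0(\psi)=\frac1N\sum_{j\le k}\Big(\psi(v_j)-\int\psi f_0\Big)=O(\sqrt k/N).$$
Choose $\psi_s$ with $(\partial_s+\bar L_s)\psi_s=0$ and $\psi_t=\psi$. Then (6.12) and (6.13) give $y(t)^2\le C\delta^2+C\int_0^ty^2$. Therefore $y\le C\delta$.

**Step 4: the gradient.** Let $\psi\in\mathcal T_{6,p}$ be independent of time. Then $\bar L\psi\in C\mathcal T_{4,p+2}$, so (6.13) and Step 3 give $\mathbb E_k\mathcal A\xi(\psi)=O(\delta)$.

Apply (6.12) with $r=2$ to $X=\omega(v_1)\xi(\psi)$, where $\omega=\langle\cdot\rangle^{(p'+p_0)/2}$. As before, $P_i=O(N^{-1})$ for $i\ge2$. For $i=1$,
$$P_1=2\bar a_1\nabla\omega\,\hat\xi(\psi)+O(N^{-1})=O(\delta).$$
Moreover,
$$\mathbb E_k\mathcal AX=\omega\,\mathbb E_k\mathcal A\xi(\psi)+\hat\xi(\psi)\bar L\omega+\mathbb E_k[B_1\xi(\psi)]\cdot\nabla\omega+\tfrac2N\bar a_1\nabla\omega\cdot\nabla\psi(v_1)=O(\delta).$$
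Here $u=\omega\hat\xi(\psi)=O(\delta)$. Integrating (6.12) in time gives
$$\int_0^T\mathbb E[\bar a_1\nabla_1u\cdot\nabla_1u]\,dt\le C\delta^2.$$
Since $\nabla_1u=\omega\nabla_1\hat\xi(\psi)+O(\delta)$, the second assertion follows from (2.4). ∎

*End of the proof of Proposition 6.* Apply $\mathbb E_k$ to (6.9) and use (2.1) and (6.11):
$$\beta_1^k=\int\Big\{\big[K_z(v_1)-\operatorname{div}a_z(v_1)-a_z(v_1)\nabla_1\log F^k\big]\hat\xi(e_z)-a_z(v_1)\nabla_1\hat\xi(e_z)\Big\}dz+O(\delta).$$
We have $\nabla_1\log F^k=\mathbb E_k\nabla_1\log F=O(1)$. Lemma 9 and Minkowski's inequality give
$$\int_0^T\mathbb E\big[\langle v_1\rangle^{p_0}|\beta_1^k|^2\big]dt\le C\delta^2.$$
Since $k\delta^2\le2(k^2/N^2+k\tau^2)$, Proposition 6 follows. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Take $a=I/2$, $c=0$, $K(z)=(0,\sin z_1,0,\dots,0)$, and let $f_0$ be the standard Gaussian density. Both (A) and (B) hold.

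Let $X_i$ and $Y_i$ be the first two coordinates of $V_i$, and let $\theta_s$ be the matching in force at time $s$. The $X_i$ are independent Brownian motions with variance $\varsigma_s=1+s$, independent of the matchings. Moreover,
$$Y_i(1)=G_i+\int_0^1\sin\big(X_i(s)-X_{\theta_s(i)}(s)\big)ds,$$
where the $G_i$ are centred Gaussians independent of everything else. Under $f_1$, the second coordinate has the law of
$$\bar Y=G_1+\int_0^1e^{-\varsigma_s/2}\sin X_1(s)\,ds,$$
which is centred and sub-Gaussian.

For a centred Gaussian pair $(U,U')$,
$$\mathbb E\sin U\sin U'=e^{-(\operatorname{Var}U+\operatorname{Var}U')/2}\sinh\operatorname{Cov}(U,U').$$
It follows that
$$\mathbb EY_1(1)^2-\mathbb E\bar Y^2=\int_0^1\!\!\int_0^1\mathbb P\big(\theta_s(1)=\theta_{s'}(1)\big)\,e^{-\varsigma_s-\varsigma_{s'}}\big(\sinh2\varsigma_{s\wedge s'}-\sinh\varsigma_{s\wedge s'}\big)\,ds\,ds'.$$
The probability equals $1$ when $s$ and $s'$ lie in the same time step, which is a set of measure at least $\tau/2$. Otherwise it equals $1/(N-1)$. Thus
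$$\mathbb EY_1(1)^2-\mathbb E\bar Y^2\ge c_*(\tau+N^{-1}).\tag{7.1}$$
Gaussian integration by parts also gives
$$\mathbb E[Y_1(1)X_2(1)]=-\frac1{N-1}\int_0^1\varsigma_se^{-\varsigma_s}\,ds .\tag{7.2}$$

We now apply (2.3) to two test functions. Write $x_i,y_i$ for the first two coordinates of $v_i$.

First take $\Psi=\lambda\sum_{i\le k}(y_i^2-\mathbb E\bar Y^2)$. For small $\lambda$ we have $\log\int e^\Psi f_1^{\otimes k}\le Ck\lambda^2$. Choose $\lambda$ to be a small multiple of $\tau+N^{-1}$. By (7.1),
$$H_k(1)\ge c_*k(\tau+N^{-1})^2.$$
This proves the theorem for $k=1$, and gives the term $k\tau^2$ for every $k$.

For $k\ge2$, take
$$\Psi=-\lambda\Big(\sum_{i\le k/2}y_i\Big)\Big(\sum_{k/2<j\le k}x_j\Big),\qquad\lambda>0.$$
Under $f_1^{\otimes k}$ the two factors are independent, centred and sub-Gaussian, with variance proxy at most $Ck$. Hence $\log\int e^\Psi f_1^{\otimes k}\le C\lambda^2k^2$ whenever $\lambda k$ is small. By (7.2), the expectation of $\Psi$ under the particle law at time $1$ is at least $c_*\lambda k^2/N$. Choosing $\lambda$ to be a small multiple of $1/N$ gives
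$$H_k(1)\ge c_*k^2/N^2.$$
Averaging the two lower bounds proves the theorem. ∎
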